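\documentclass[11pt]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}

\title{\scshape A short proof of the order-theoretic characterization of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Tiersma showed that a complete real or complex operator system is a C*-algebra precisely when arbitrarily large matrix cones over it admit gauge-reversing bijections. We give a short, elementary proof that uses no Jordan theory. A gauge-reversing bijection defines a parallel sum, limits of parallel sums are Schur complements, and the product is an entry of a Schur complement. We also recover the version of the theorem for a single matrix size, and show with the octonions that in the real case size four cannot be lowered to three.
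\end{abstract}

\section{Introduction}

Recognizing an operator algebra from its order is an old problem. Connes solved it for $\sigma$-finite von Neumann algebras in terms of self-dual cones \cite{Con}, and Alfsen and Shultz treat C*-algebras in terms of their state spaces \cite{AS}. Tiersma recently found a criterion that asks only for an analogue of inversion. A bijection $\Phi$ of the interior of a cone is called \emph{gauge-reversing} if
\[
x\le y\iff \Phi(y)\le\Phi(x)\qquad\text{and}\qquad \Phi(\lambda x)=\lambda^{-1}\Phi(x)\quad(\lambda>0).
\]
The purpose of this article is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Thm.~1.1]{Tie}}]\label{main}
A complete unital operator system $E$ over $\K\in\{\R,\C\}$ is unitally completely order isomorphic to a unital C*-algebra over $\K$ if and only if, for arbitrarily large $n$, the open cone $M_n(E)_+^\circ$ admits a gauge-reversing bijection.
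\end{theorem}

The original proof passes through Jordan algebras. It starts from the theorem of Roelands and Tiersma \cite{RT} that a complete order unit space with a gauge-reversing bijection is a JB-algebra. It then uses the Alfsen--Shultz description of compressions, the coordinatization theorems of Hanche-Olsen and Jacobson, and a construction of a C*-norm on the coordinate algebra. We need none of these results.

Here is an outline of our proof. In a C*-algebra, if $a$ is positive and invertible and $v$ is a row, then $v^*a^{-1}v$ is the least matrix $B$ for which
\[
\begin{pmatrix}a&v\\ v^*&B\end{pmatrix}\ge0 .
\]
This description makes sense in any operator system. When the least $B$ always exists for block matrices of size $n$, we say that $E$ \emph{has Schur complements at level $n$}. We first show that a gauge-reversing bijection $\Phi$ forces this property: the least $B$ is obtained from a norm limit of parallel sums $\Phi^{-1}(\Phi(X)+\Phi(D))$. After this step $\Phi$ plays no further role. We define $xy$ as the off-diagonal entry of the least $B$ for $a=1$ and $v=(x^*,y)$. Associativity follows from the positivity of one $4\times4$ matrix, and the C*-axioms are then immediate for the norm that $E$ already has. The argument is the same over $\R$ and $\C$. It occupies Sections \ref{sec:schur} and \ref{sec:four}.

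The method also gives the statement for a single matrix size, whose first assertion is \cite[Thm.~4.2(1)]{Tie}.

\begin{theorem}\label{level}
Let $E$ be a complete unital operator system over $\K$. Let $m\ge4$ if $\K=\R$, and $m\ge2$ if $\K=\C$. Then $E$ is unitally $m$-order isomorphic to a unital C*-algebra over $\K$ if and only if $M_m(E)_+^\circ$ admits a gauge-reversing bijection. For $m\ge4$, this happens if and only if $E$ has Schur complements at level $m$.
\end{theorem}

For $m\ge4$ nothing more has to be proved. The complex cases $m=2,3$ take an additional argument, which uses a linearity theorem of Noll and Sch\"affer and is not needed for Theorem \ref{main}. The real case $m=3$ was left open in \cite[Example~4.3]{Tie}. Example \ref{oct} shows that the theorem fails there.

Several of the ideas have predecessors. Parallel sums are due to Anderson and Duffin \cite{AD}. For operators on a Hilbert space, the extremal description of the Schur complement, or shorted operator, goes back to Krein \cite{Kre}, and Anderson and Trapp \cite{AT} express it as a limit of parallel sums. We turn their formula into an existence proof. The expression $\Phi^{-1}(\Phi(X)+\Phi(D))$ occurs in the Hua identity of \cite{RT}. Walter \cite{Wal} showed that the product of a given C*-algebra can be read off from positivity of $3\times3$ matrices. Blecher and Neal \cite{BN} characterize C*-algebras by matrix norms, using skew perturbations of the identity like the one in our Lemma \ref{assoc}, and Neal and Russo \cite{NR} give a holomorphic characterization in the complex case.

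\section{Preliminaries}
This section fixes notation and lists the standard facts that we use.

\subsection{Order unit spaces}
An order unit space $(V,V_+,u)$ is a partially ordered real vector space with an Archimedean order unit $u$. It is normed by $\norm{x}=\inf\{\lambda\ge 0:-\lambda u\le x\le\lambda u\}$. The cone $V_+$ is closed, and its interior $V_+^\circ$ consists of the $x$ with $x\ge\delta u$ for some $\delta>0$. The norm and the unit determine the cone, since $x\ge0$ if and only if $\bigl\lVert\norm{x}u-x\bigr\rVert\le\norm{x}$.

The next theorem is used only in Section \ref{sec:two}.

\begin{theorem}[Noll--Sch\"affer \cite{NS,Sch}]\label{NS}
Let $V$ and $W$ be complete order unit spaces. Every order isomorphism $T\colon V_+^\circ\to W_+^\circ$ with $T(\lambda x)=\lambda T(x)$ for $\lambda>0$ extends to a linear order isomorphism $V\to W$.
\end{theorem}

\subsection{Operator systems}
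A (unital) operator system over $\K$ is a $*$-vector space $E$ with an element $1$ and cones $M_n(E)_+$ such that each $(M_n(E)_{sa},M_n(E)_+,I_n)$ is an order unit space, and $\alpha^*M_n(E)_+\alpha\subset M_k(E)_+$ for all $\alpha\in M_{n,k}(\K)$. Here $I_n=1\oplus\dots\oplus1$. A self-adjoint linear bijection of operator systems is an \emph{$m$-order isomorphism} if it identifies the cones at all levels $n\le m$, and a \emph{complete order isomorphism} if it does so at every level.

Matrices over $E$ carry the norms given by any unital complete order embedding of $E$ into some $B(H)$; see \cite[Thm.~4.4]{CE} and \cite[Thm.~2.7]{BR}. These extend the order unit norms, and convergence is entrywise. Hence all $M_n(E)_{sa}$ are complete when $E$ is. For $a\in E_{sa}$, a row $v\in M_{1,k}(E)$ and $B\in M_k(E)_{sa}$, we abbreviate
\[
[a,v,B]:=\begin{pmatrix}a&v\\ v^*&B\end{pmatrix}.
\]
We use three familiar properties of block operator matrices, where $x\in E$:
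\begin{align}
&[a,v,B]\ge0\ \Longrightarrow\ \norm{v}^2\le\norm{a}\norm{B};\label{cs}\\
&[1,x,\lambda1]\ge0\iff\norm{x}^2\le\lambda;\label{nm}\\
&a\in E_+^\circ\ \Longrightarrow\ [a,v,cI_k]\in M_{k+1}(E)_+^\circ\text{ for all large }c.\label{big}
\end{align}

\subsection{Real and complex C*-algebras}
As in \cite{Tie}, a C*-algebra over $\K$ is an associative $*$-algebra with a complete norm satisfying
\[
\norm{xy}\le\norm{x}\norm{y},\qquad\norm{x^*x}=\norm{x}^2,\qquad\norm{x^*x}\le\norm{x^*x+y^*y}.
\]
Equivalently, it is a closed $*$-algebra of operators on a Hilbert space over $\K$; see \cite{Schr} for $\K=\R$. A unital C*-algebra $A$ is an operator system with the same norm, and inversion is a gauge-reversing bijection of each $M_n(A)_+^\circ$. For $a\in A_+^\circ$, Gaussian elimination gives
\begin{equation}\label{schurA}
[a,v,B]\ge0\iff B\ge v^*a^{-1}v .
\end{equation}

\section{Schur complements in operator systems}\label{sec:schur}
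In this section we pass from a gauge-reversing bijection to Schur complements, and from these to an associative product. Throughout, $E$ is a complete operator system over $\K$.

\begin{definition}
Let $n\ge2$. We say that $E$ \emph{has Schur complements at level $n$} if for all $a\in E_+^\circ$ and $v\in M_{1,n-1}(E)$ there is $G_a(v)\in M_{n-1}(E)_{sa}$ such that, for all $B\in M_{n-1}(E)_{sa}$,
\begin{equation}\label{schur}
[a,v,B]\ge0\iff B\ge G_a(v).
\end{equation}
\end{definition}

The matrix $G_a(v)$ is unique and positive. Conjugating by a diagonal scalar matrix shows that $G_{ta}(v)=t^{-1}G_a(v)$ for $t>0$.

\begin{lemma}\label{par}
Let $(V,V_+,u)$ be an order unit space with a gauge-reversing bijection $\Phi$ of $V_+^\circ$. For $X,D\in V_+^\circ$ put $Z=\Phi^{-1}(\Phi(X)+\Phi(D))$. Then $Z\le X$ and $Z\le D$. If $Y\in V_+$ satisfies $Y\le X$ and $Y\le sD$ with $s>0$, then $Y\le(1+s)Z$.
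\end{lemma}
\begin{proof}
The first assertion holds because $\Phi(Z)$ dominates $\Phi(X)$ and $\Phi(D)$. If $Y\in V_+^\circ$, then $\Phi(X)\le\Phi(Y)$ and $\Phi(D)\le s\Phi(Y)$. Adding gives $\Phi(Z)\le(1+s)\Phi(Y)$, that is, $Y\le(1+s)Z$. For general $Y$, choose $Y_0\in V_+^\circ$ below both $X$ and $sD$, apply this to $(1-r)Y+rY_0$, and let $r\downarrow0$.
\end{proof}

\begin{theorem}\label{exist}
If $n\ge2$ and $M_n(E)_+^\circ$ admits a gauge-reversing bijection $\Phi$, then $E$ has Schur complements at level $n$.
\end{theorem}
\begin{proof}
Write $I=I_{n-1}$. Given $a$ and $v$, choose $c$ with $X:=[a,v,cI]\in M_n(E)_+^\circ$. We claim that
\[
L:=\{Y\in M_{n-1}(E)_+:\ 0\oplus Y\le X\}
\]
has a greatest element. Note that $Y\le cI$ for all $Y\in L$. For $t>0$ put
\[
D_t=t^{-1}1\oplus tI,\qquad Z_t=\Phi^{-1}(\Phi(X)+\Phi(D_t))=:[z_t,w_t,Y_t].
\]
By Lemma \ref{par} we have $\norm{z_t}\le1/t$ and $\norm{Y_t}\le c$, so $\norm{w_t}^2\le c/t$ by \eqref{cs}. Thus $Z_t-(0\oplus Y_t)\to0$ as $t\to\infty$. Since $Z_t\le X$ and $X$ is an interior point, there are $\eta_t\ge0$ tending to $0$ with $0\oplus Y_t\le(1+\eta_t)X$. Hence $W_t:=(1+\eta_t)^{-1}Y_t$ lies in $L$.

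Every $Y\in L$ satisfies $0\oplus Y\le(c/t)D_t$. Lemma \ref{par} therefore gives
\[
Y\le(1+c/t)(1+\eta_t)W_t\le W_t+\varepsilon_tI,
\]
where $\varepsilon_t\to0$ does not depend on $Y$. Taking $Y=W_s$, and then exchanging $s$ and $t$, we get $\norm{W_s-W_t}\le\max(\varepsilon_s,\varepsilon_t)$. So $W_t$ converges, and its limit $W$ is the greatest element of the closed set $L$.

Put $G=cI-W$. Then $[a,v,G]\ge0$, so $B\ge G$ implies $[a,v,B]\ge0$. Conversely, let $[a,v,B]\ge0$. As $X$ is interior, $L$ contains some $\delta I$ with $\delta>0$, and so $G\le(c-\delta)I$. For small $r>0$ the matrix $B'=(1-r)G+rB$ then satisfies $B'\le cI$ and $[a,v,B']\ge0$. This says that $cI-B'\in L$. Hence $B'\ge G$, that is, $B\ge G$.
\end{proof}

\begin{lemma}\label{cov}
If $E$ has Schur complements at level $n$, then it has them at the levels $2,\dots,n$. The map $(a,v)\mapsto G_a(v)$ is continuous, and for $k,l<n$,
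\begin{equation}\label{eq:cov}
G_a(v\alpha)=\alpha^*G_a(v)\alpha\qquad(v\in M_{1,k}(E),\ \alpha\in M_{k,l}(\K)).
\end{equation}
\end{lemma}
\begin{proof}
First let $k=l=n-1$. The map $(a,v)\mapsto G_a(v)$ is convex by \eqref{schur} and locally bounded by \eqref{big}. It is therefore continuous: the usual Lipschitz estimate for bounded convex functions applies uniformly to its compositions with states. For invertible $\alpha$, conjugation by $1\oplus\alpha$ carries $[a,v,B]$ to $[a,v\alpha,\alpha^*B\alpha]$, which proves \eqref{eq:cov}. By continuity, \eqref{eq:cov} holds for singular $\alpha$ too.

Now let $v$ be a shorter row, and pad it with zeros to a row $(v,0)$ of length $n-1$. Taking a coordinate projection for $\alpha$ shows that $G_a(v,0)$ has the form $G\oplus0$. Since $[a,v,B]\ge0$ if and only if $[a,(v,0),B\oplus0]\ge0$, the matrix $G$ serves as $G_a(v)$. The general case of \eqref{eq:cov} follows by padding $\alpha$ with zeros.
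\end{proof}

We say that $E$ \emph{has Gram forms at level $n$} if it has Schur complements at level $n$ and, for each $a\in E_+^\circ$, there is a map $\ip{\cdot}{\cdot}_a\colon E\times E\to E$, linear in the second variable, such that
\begin{equation}\label{gram}
\ip{x}{y}_a^*=\ip{y}{x}_a,\qquad\ip{a}{y}_a=y,\qquad G_a(v)=\bigl(\ip{v_i}{v_j}_a\bigr)_{ij}
\end{equation}
for all $x,y\in E$ and all rows $v$ of length less than $n$. In that case we define
\[
xy:=\ip{x^*}{y}_1 .
\]
By \eqref{gram}, this product is bilinear, has identity $1$, and satisfies $(xy)^*=y^*x^*$.

\begin{lemma}\label{forms}
If $E$ has Schur complements at a level $n\ge4$, then it has Gram forms at level $n$, given by $\ip{x}{y}_a:=G_a(x,y)_{12}$.
\end{lemma}
\begin{proof}
Let $e_1,e_2,\dots$ be the standard scalar columns. Taking $\alpha=(e_i,e_j)$ in \eqref{eq:cov} gives the third identity in \eqref{gram}. The first follows because $G_a(x,y)$ is self-adjoint. Taking $v=(x,y,z)$ and $\alpha=(e_1,\lambda e_2+e_3)$ gives linearity.

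For the second identity, let $B=[a,y,\ip{y}{y}_a]\ge0$. The matrix $[a,(a,y),B]$ arises from $B$ by repeating the first row and column, so it is positive. Hence $B-G_a(a,y)\ge0$. The lower right entry of this difference is $0$, so its off-diagonal entry $y-\ip{a}{y}_a$ vanishes by \eqref{cs}.
\end{proof}

\begin{lemma}\label{assoc}
If $E$ has Gram forms at level $4$, then for all $a\in E_+^\circ$ and $x,y,z\in E$,
\[
\ip{y}{xz}_a=\ip{y}{x}_a\,z .
\]
In particular, the product is associative (take $a=1$) and $\ip{y}{az}_a=y^*z$ (take $x=a$).
\end{lemma}
\begin{proof}
If a row of length $4$ has an entry $b\in E_+^\circ$, then its Gram matrix for $\ip{\cdot}{\cdot}_b$ is positive, because up to a permutation it has the form $[b,v,G_b(v)]$. For $t>0$, add the Gram matrix of $(a,tx,y,0)$ for $\ip{\cdot}{\cdot}_a$ to that of $(-tx^*,1,0,z)$ for $\ip{\cdot}{\cdot}_1$. With $r=\ip{x}{y}_a$ and $s=xz$, the result is
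\[
\begin{pmatrix}
a+t^2xx^*&0&y&-ts\\
0&1+t^2\ip{x}{x}_a&tr&z\\
y^*&tr^*&\ip{y}{y}_a&0\\
-ts^*&z^*&0&z^*z
\end{pmatrix}\ge0 .
\]
Choose $C>0$ with $xx^*\le Ca$ and $\ip{x}{x}_a\le C1$, and put $c=1+Ct^2$. The matrix stays positive when its first two diagonal entries are raised to $ca$ and $c1$. Now apply \eqref{schur} twice, eliminating the first row and then the second. This gives
\[
c\begin{pmatrix}\ip{y}{y}_a&0\\0&z^*z\end{pmatrix}-G_a(y,-ts)-G_1(tr,z)\ge0 .
\]
The diagonal entries of this matrix are $O(t^2)$, and its upper right entry is $t(\ip{y}{s}_a-r^*z)$. Letting $t\to0$ in \eqref{cs} yields $\ip{y}{s}_a=r^*z$, as required.
\end{proof}

\section{Proof of main results}
We now check the C*-axioms and deduce the two theorems. The operator system $E$ is still assumed complete.

\subsection{Matrix size at least four}\label{sec:four}

\begin{proposition}\label{cstar}
Suppose that $E$ has Gram forms at a level $m\ge2$, that the product is associative, and that
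\begin{equation}\label{key}
\ip{y}{az}_a=y^*z\qquad(a\in E_+^\circ,\ y,z\in E).
\end{equation}
Then $E$, with this product and its own norm, is a unital C*-algebra $A$, and the identity map $A\to E$ is an $m$-order isomorphism.
\end{proposition}
\begin{proof}
We have $x^*x=G_1(x)\ge0$, so \eqref{nm} and \eqref{schur} give $\norm{x^*x}=\norm{x}^2$. From $0\le x^*x\le x^*x+y^*y$ we get $\norm{x^*x}\le\norm{x^*x+y^*y}$. For $a\in E_+^\circ$, \eqref{key} shows that $y^*ay=\ip{ay}{ay}_a\ge0$. Taking $a=\lambda1-x^*x$ with $\lambda>\norm{x}^2$ gives $(xy)^*(xy)\le\lambda y^*y$, whence $\norm{xy}\le\norm{x}\norm{y}$. So we have a unital C*-algebra $A$.

Since $A$ and $E$ have the same norm and unit, $A_+=E_+$. Thus each $a\in E_+^\circ$ is invertible in $A$, and \eqref{key} becomes $\ip{y}{z}_a=y^*a^{-1}z$. Therefore $G_a(v)=v^*a^{-1}v$. Let $2\le n\le m$, and assume that the cones of $A$ and $E$ agree at level $n-1$. By \eqref{schurA} and \eqref{schur}, their cones at level $n$ contain the same matrices $[a,v,B]$ with $a\in E_+^\circ$. Adding $\varepsilon I_n$ and letting $\varepsilon\downarrow0$ shows that these cones are equal. Induction completes the proof.
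\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, and of Theorem \ref{level} for $m\ge4$]
If $E$ is $m$-order isomorphic to a unital C*-algebra, then inversion provides a gauge-reversing bijection of $M_m(E)_+^\circ$. Such a bijection gives Schur complements at level $m$, by Theorem \ref{exist}. If $E$ has Schur complements at a level $m\ge4$, then Lemmas \ref{forms} and \ref{assoc} verify the hypotheses of Proposition \ref{cstar}, so $E$ is unitally $m$-order isomorphic to the C*-algebra $A$. This proves Theorem \ref{level} for $m\ge4$.

The product of $A$ is $xy=G_1(x^*,y)_{12}$, which does not depend on $m$. If gauge-reversing bijections exist for arbitrarily large $m$, the identity map $A\to E$ is therefore a complete order isomorphism. This proves Theorem \ref{main}.
\end{proof}

\subsection{Matrix sizes two and three over the complex numbers}\label{sec:two}
Let $\K=\C$ and $m\in\{2,3\}$, and let $\Phi$ be a gauge-reversing bijection of $M_m(E)_+^\circ$. Theorem \ref{exist}, Lemma \ref{cov} and Proposition \ref{cstar} still apply, but we need substitutes for Lemmas \ref{forms} and \ref{assoc}.

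For $x\in E$ write $q_a(x)=G_a(x)$ and $\re x=\frac12(x+x^*)$. Then $q_a(x)$ is order-reversing in $a$, and $q_a(\lambda x)=|\lambda|^2q_a(x)$. Conjugating $[a,x,b]$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and by $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ gives, for $a,b\in E_+^\circ$ and $\lambda\in\C$,
\begin{gather}
q_a(x)\le b\iff q_b(x^*)\le a,\label{galois}\\
q_a(x+\lambda a)=q_a(x)+2\re(\bar\lambda x)+|\lambda|^2a.\label{shift}
\end{gather}

\begin{lemma}\label{inv}
If $\re x\in E_+^\circ$, then $a\mapsto q_a(x)$ is a gauge-reversing bijection of $E_+^\circ$ with inverse $b\mapsto q_b(x^*)$.
\end{lemma}
\begin{proof}
By \eqref{shift}, $b:=q_a(x)\ge2s\re x-s^2a$ for all $s>0$, so $b\in E_+^\circ$. By symmetry it suffices to show that $h:=a-q_b(x^*)$ is zero. We have $h\ge0$ by \eqref{galois}. Suppose that $h\neq0$, and let $\theta>0$ be least with $h\le\theta a$. Then $k:=\theta a-h$ is positive but not in $E_+^\circ$. For $s,t>0$, add the positive matrices
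\[
[a-h,x,b],\qquad[h,th,t^2h],\qquad[stk,tk,tk/s].
\]
The sum is $[a+stk,\ x+t\theta a,\ b+t^2h+tk/s]$. Since $a+stk\le(1+st\theta)a$, we obtain
\[
b+2t\theta\re x+t^2\theta^2a=q_a(x+t\theta a)\le(1+st\theta)(b+t^2h+tk/s).
\]
Subtract $b$, divide by $t$ and let $t\to0$. This gives $k\ge s\theta(2\re x-sb)$. For small $s$ the right side lies in $E_+^\circ$, a contradiction.
\end{proof}

In particular, $\sigma(a):=q_a(1)$ is a gauge-reversing involution of $E_+^\circ$, and $\sigma(1)=1$ by \eqref{shift}. The next proof extracts a quadratic map from $\sigma$, in the spirit of \cite{RT}.

\begin{lemma}\label{forms2}
The system $E$ has Gram forms at level $m$, and they are continuous.
\end{lemma}
\begin{proof}
Any $a\in E_+^\circ$ can serve as the unit of $E$ without changing the cones, so it suffices to construct the form for $q:=q_1$. Fix $y\in E$. For small $t>0$, Lemma \ref{inv} and Theorem \ref{NS} show that $u\mapsto q_{\sigma(u)}(1+ty)$ extends to a linear map $P_t$ on $E_{sa}$. Given $h\in E_{sa}$, put $u=1-th$ with $t$ small. Two applications of \eqref{shift} give
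\begin{align*}
\sigma(u)&=1+th+t^2q_u(h),\\
P_t(1-th)&=1-th+2t\re y+t^2\bigl(q_{\sigma(u)}(y-h-tq_u(h))-q_u(h)\bigr).
\end{align*}
By the continuity in Lemma \ref{cov},
\[
q(y-h)-q(h)=\lim_{t\downarrow0}t^{-2}\bigl(P_t(1-th)-1+th-2t\re y\bigr),
\]
and this is an affine function of $h$. So $\beta(y,h):=q(y+h)-q(y)-q(h)$ is real-linear in $h\in E_{sa}$.

On $E_{sa}\times E_{sa}$ the map $\beta$ is symmetric, hence bilinear, and $q(h)=\frac12\beta(h,h)$. For $h,k\in E_{sa}$ we have $q(h+ik)=q(h)+q(k)+\beta(ik,h)$, and $\beta(ik,h)=\beta(-ih,k)$ is real-linear in both $h$ and $k$. Thus $q$ is a real quadratic map on $E$. Since $q(\lambda x)=|\lambda|^2q(x)$, polarization gives a continuous Hermitian sesquilinear map with $\ip{x}{x}_1=q(x)$. The second identity in \eqref{gram} follows from \eqref{shift}. The third follows by polarization from $\alpha^*G_1(v)\alpha=q(v\alpha)$, which holds for all scalar columns $\alpha$.
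\end{proof}

\begin{lemma}\label{lift}
Let $X\in M_m(E)_+^\circ$ with $X_{11}=1$, and let $a,1-a\in E_+^\circ$. Then there is $Z$ with $0\le Z\le X$ and $Z_{11}=a$.
\end{lemma}
\begin{proof}
The diagonal matrices are the common fixed points of the conjugations $g$ by diagonal sign matrices. Each $\Phi g\Phi^{-1}$ is linear by Theorem \ref{NS}. So $\Phi$ maps the diagonal part of $M_m(E)_+^\circ$ onto the open cone of a closed subspace containing $\Phi(I_m)$. By Theorem \ref{NS} again, $(u_1,\dots,u_m)\mapsto\Phi(\sigma(u_1)\oplus\dots\oplus\sigma(u_m))$ extends to a positive linear map $\Lambda$ on $E_{sa}^m$. Put $j(u)=\Lambda(u,0,\dots,0)$. We claim that
\begin{equation}\label{adj}
j(u)\le\Phi(Y)\iff u\le\sigma(Y_{11})\qquad(u\in E_+^\circ,\ Y\in M_m(E)_+^\circ).
\end{equation}
Indeed, let $D_s=\sigma(u)\oplus sI_{m-1}$. Then $\Phi(D_s)$ decreases in norm to $j(u)$ as $s\to\infty$. Hence the left side of \eqref{adj} holds if and only if for each $\lambda>1$ there is $s$ with $\Phi(D_s)\le\lambda\Phi(Y)$, that is, with $Y\le\lambda D_s$. By \eqref{big} this is equivalent to $Y_{11}\le\sigma(u)$, which proves the claim.

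Now take $u=\sigma(a)-1\in E_+^\circ$ and $Z=\Phi^{-1}(\Phi(X)+j(u))$, so that $0\le Z\le X$. We use \eqref{adj} repeatedly. From $j(1)\le\Phi(X)$ we get $j(\sigma(a))\le\Phi(Z)$, so $\sigma(Z_{11})-u\ge1$. From $j(\sigma(Z_{11}))\le\Phi(Z)$ we get $j(\sigma(Z_{11})-u)\le\Phi(X)$, so $\sigma(Z_{11})-u\le1$. Hence $\sigma(Z_{11})=\sigma(a)$, and $Z_{11}=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level} for $\K=\C$ and $m=2,3$]
Necessity again comes from inversion. For sufficiency, by Lemma \ref{forms2} and Proposition \ref{cstar} we need only prove \eqref{key} and associativity.

Scaling $a$ does not change \eqref{key}, so assume that $1-a\in E_+^\circ$. Fix $z\in E$ and $\varepsilon>0$. The matrix $X=[1,z,q_1(z)+\varepsilon1]\oplus I_{m-2}$ is interior, since $q_{(1-\delta)1}(z)\to q_1(z)$ as $\delta\to0$. Choose $Z$ as in Lemma \ref{lift}, and let $[a,w,b]$ be its upper left $2\times2$ corner. Then $b\ge q_a(w)$. For $y\in E$, add $[a,w+y,q_a(w+y)]\ge0$ to the corresponding corner of $X-Z$. This gives
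\[
q_1(z+y)\le q_1(z)+\varepsilon1+q_a(w+y)-q_a(w).
\]
Expanding and dropping $q_1(y)\ge0$, we find $2\re(y^*z-\ip{y}{w}_a)\le\varepsilon1+q_a(y)$. Replacing $y$ by $\pm\sqrt\varepsilon\,y$ and $\pm i\sqrt\varepsilon\,y$ yields
\[
\norm{y^*z-\ip{y}{w}_a}\le\sqrt\varepsilon\,(1+\norm{q_a(y)}).
\]
Here $w$ depends on $\varepsilon$ but not on $y$. The case $y=a$ shows that $w\to az$ as $\varepsilon\to0$, and the general case then gives \eqref{key}.

Finally, for $a\in E_+^\circ$, \eqref{key} implies
\[
(y^*a)z=\ip{ay}{az}_a=\ip{az}{ay}_a^*=y^*(az).
\]
Since $E_+^\circ$ spans $E$ over $\C$, the product is associative.
\end{proof}

\subsection{An example and an application}

\begin{example}\label{oct}
Theorem \ref{level} fails for $\K=\R$ and $m=3$. Let $E$ be the octonions with their conjugation, so that $M_3(E)_{sa}$ is the Albert algebra. Let $\Omega$ be its cone of squares. As the Albert algebra is a JB-algebra, inversion is a gauge-reversing bijection of $\Omega^\circ$, and the maps $U_sX=2s\circ(s\circ X)-s^2\circ X$ preserve $\Omega$ \cite[Lemma~1.31 and Thm.~1.25]{AS}. For real symmetric $s$ we have $U_sX=sXs$. Every real square matrix is a product of symmetric ones, so $\gamma^*\Omega\gamma\subset\Omega$ for all $\gamma\in M_3(\R)$. Imitating the minimal structures of \cite{Xha}, put
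\[
M_n(E)_+=\{X\in M_n(E)_{sa}:\ \alpha^*X\alpha\in\Omega\text{ for all }\alpha\in M_{n,3}(\R)\}.
\]
These cones are closed, proper and stable under scalar conjugation, and $M_3(E)_+=\Omega$. To see that $I_n$ is an order unit, let $n\ge3$ and $X\in M_n(E)_{sa}$. By compactness there is $c$ with $\beta^*X\beta\le cI_3$ for all isometries $\beta\in M_{n,3}(\R)$. Every $\alpha\in M_{n,3}(\R)$ factors as $\beta\gamma$ with such a $\beta$ and $\gamma\in M_3(\R)$, so $X\le cI_n$. The cases $n<3$ follow by compression.

Thus $E$ is a complete real operator system whose open cone at level $3$ admits a gauge-reversing bijection. The obstruction is the one used for $m=2$ in \cite[Example~4.3]{Tie}. A real C*-algebra with self-adjoint part $\R1$ satisfies $x^*x=xx^*=\norm{x}^21$, so it is an associative division algebra. By Frobenius' theorem it cannot have dimension $8$.
\end{example}

The criterion by Schur complements also gives a direct proof of the Choi--Effros theorem \cite[Thm.~3.1]{CE} in the form obtained in \cite[Thm.~4.4]{Tie} for $n\ge4$.

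\begin{corollary}
Let $A$ be a unital C*-algebra over $\K$, let $n\ge4$, and let $P\colon A\to A$ be a unital, self-adjoint, $n$-positive idempotent linear map. Then $P(A)$ is unitally $n$-order isomorphic to a unital C*-algebra over $\K$.
\end{corollary}
\begin{proof}
By \eqref{nm}, $P$ is contractive, so $P(A)$ is complete. Let $a$, $v$ and $B$ have entries in $P(A)$, with $a\in A_+^\circ$, and let $G$ be obtained by applying $P$ to each entry of $v^*a^{-1}v$. If $[a,v,B]\ge0$, then $B\ge v^*a^{-1}v$, and applying $P$ gives $B\ge G$. Applying $P$ to $[a,v,v^*a^{-1}v]\ge0$ gives $[a,v,G]\ge0$. So $P(A)$ has Schur complements at level $n$, and Theorem \ref{level} applies.
\end{proof}

\end{document}
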